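# A short proof of the isomorphism theorem for quantum generalized Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suárez-Alvarez and Vivas classified quantum generalized Weyl algebras up to isomorphism, in characteristic zero, by determining their locally finite derivations. We give a short, self-contained proof that uses only the grading and two homomorphisms to $k[t^{\pm1}]$. It works over every field and treats all parameters $q\ne0,1$ alike. It lists all the isomorphisms, so it also gives the automorphism groups.

## 1. Introduction

Let $k$ be a field. All homomorphisms are unital and $k$-linear. Let $D$ be $k[h]$ or $k[h^{\pm1}]$, let $q\in k\setminus\{0,1\}$, and let $0\neq a\in D$. The *quantum generalized Weyl algebra* $\mathcal A(D,q,a)$ is generated by $D$, $x$ and $y$, subject to
$$hy=qyh,\qquad xh=qhx,\qquad yx=a(h),\qquad xy=a(qh).$$
It is a special case of a construction of Bavula [B1]. Throughout, we compare two such algebras
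$$A=\mathcal A(D,q,a),\qquad B=\mathcal A(D,p,b),$$
and write $h,x,y$ for the generators of both.

**Theorem 1.** *Let $k$ be any field, and suppose that $a$ and $b$ are not units. Then $A\cong B$ if and only if $p\in\{q,q^{-1}\}$ and*
$$b(h)=\alpha\,a(\beta h^{\varepsilon})$$
*for some $\alpha\in D^\times$, $\beta\in k^\times$ and $\varepsilon\in\{\pm1\}$. When $D=k[h]$, we have $\varepsilon=1$ and $\alpha\in k^\times$.*

### Previous results

For $q$ not a root of unity, the Laurent case is due to Bavula and Jordan [BJ], who use that $h$ is a unit. The polynomial case is due to Richard and Solotar [RS], who classify the normal elements.

Suárez-Alvarez and Vivas [SV] proved the theorem for all $q\ne0,1$ in characteristic zero, and described the automorphisms. Their proof has four main stages:

1. They rule out nonzero homogeneous locally nilpotent derivations.
2. They deduce that locally finite derivations have degree zero.
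3. They classify those derivations.
4. They show that isomorphisms preserve the Euler derivation up to a scalar. When $a$ is a monomial, this needs a separate argument with submonoids of $\mathbb Z^2$.

At roots of unity, Chan, Gaddis, Won and Zhang [CGWZ] developed another approach, through reflexive hull discriminants, which extends to tensor products. For the quantum Weyl algebra, where $D=k[h]$ and $a=h-1$, see also Gaddis [G], Bavula [B2], and the recent short argument of Bichon and Nguyen [BN, Example 4.4].

### What is new

The contribution is the proof, given in full in Sections 2–4. It uses no derivations, centres, discriminants or classification of normal elements. It does not distinguish roots of unity from other parameters, or monomials from other polynomials. It also removes the characteristic-zero hypothesis of [SV].

The key step is Lemma 3, which I have not found in the literature. It rests on one observation: *a homomorphism from $A$ to a commutative domain either kills $h$ or has finite-dimensional image.*

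Using commutative quotients is a known idea when the commutator ideal is generated by a single distinguished normal element; see [BLO, Lemma 8.1] and [BN]. Here, however, the commutator ideal need not contain $h$. For example, if $a=(h-1)(h-q)$, then $(h,y,x)\mapsto(1,0,0)$ defines a homomorphism $A\to k$. The observation lets us discard such exceptional quotients without computing them. The remaining arguments, with units and degrees, are standard; compare [BJ], [RS] and [KL].

Section 5 deduces the automorphism groups, including an exact criterion for a splitting in the Laurent case. Section 6 treats the case where $a$ is a unit. Neither section is needed for Theorem 1.

## 2. The grading

Let $\sigma$ be the automorphism $f(h)\mapsto f(qh)$ of $D$, so that $fy=y\sigma(f)$ and $xf=\sigma(f)x$ in $A$. Grade $A$ by $\deg y=1$, $\deg x=-1$ and $\deg h=0$. The relations give
$$A_n=Dy^n=y^nD,\qquad A_{-n}=Dx^n=x^nD\qquad(n\ge0).$$

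The assignment $(h,y,x)\mapsto(h,ax^{-1},x)$ defines a graded homomorphism from $A$ to the skew Laurent ring $D[x^{\pm1};\sigma]$, which is a domain. For $0\ne f\in D$, the images of $fy^n$ and $fx^n$ are nonzero. Hence this homomorphism is injective, $A$ is a domain, $A_0=D$, and each $A_n$ is free of rank one over $D$ on either side. The same facts hold for $B$.

**Lemma 2.**

*(i) If $u,v\in A$ and $uv\in D\setminus\{0\}$, then $u$ and $v$ are homogeneous of opposite degrees.*

*(ii) If $a$ is not a unit, then $A^\times=D^\times$.*

*Proof.* (i) In a $\mathbb Z$-graded domain, highest degrees add under multiplication, and so do lowest degrees. Their difference is therefore additive. It is nonnegative and vanishes for $uv$, so it vanishes for $u$ and $v$. The two degrees sum to $\deg uv=0$.

(ii) Let $uv=vu=1$. By (i), we may assume that $u\in A_n$ and $v\in A_{-n}$ with $n\geq0$. If $n>0$, then $1=uv\in yA_{-1}=yxD=aD$, a contradiction. ∎

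## 3. The image of $h$

**Lemma 3.** *Let $D=k[h]$ and let $\varphi:A\to B$ be an isomorphism. Then $\varphi(h)=hu$ for some unit $u$ of $B$.*

*Proof.* Give $t$ degree $1$, and define graded homomorphisms $\pi_\pm:B\to k[t^{\pm1}]$ by
$$\pi_+:(h,y,x)\mapsto\bigl(0,\;t,\;b(0)t^{-1}\bigr),\qquad \pi_-:(h,y,x)\mapsto\bigl(0,\;b(0)t,\;t^{-1}\bigr).$$
We have $\pi_+(fy^n)=f(0)t^n$ and $\pi_-(fx^n)=f(0)t^{-n}$ for $f\in D$ and $n\ge0$. So both maps have infinite-dimensional image, and, degree by degree, $\ker\pi_+\cap\ker\pi_-=hB$.

Let $\psi$ be either of the maps $\pi_\pm\circ\varphi$, and suppose that $\psi(h)\ne0$. Since the target is a commutative domain and $q\neq1$, the relations $hy=qyh$ and $xh=qhx$ force $\psi(y)=\psi(x)=0$. Then $a(\psi(h))=\psi(yx)=0$. Thus $\psi(A)=k[\psi(h)]$ is finite-dimensional, a contradiction.

Therefore $\varphi(h)=hu$ for some $u\in B$. Likewise $\varphi^{-1}(h)=hv$ for some $v\in A$. Applying $\varphi$ gives $h=hu\varphi(v)$. Since $B$ is a domain, $u$ is a unit. ∎

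## 4. All isomorphisms

In $B$, put $e_1=y$ and $e_{-1}=x$. Then
$$e_1e_{-1}=b(h),\qquad e_{-1}e_1=b(ph),\qquad he_{\pm1}=p^{\pm1}e_{\pm1}h.$$

**Theorem 4.** *Suppose that $a$ and $b$ are not units. The isomorphisms $A\to B$ are exactly the maps given by*
$$h\mapsto\gamma h^\varepsilon,\qquad y\mapsto\mu e_\delta,\qquad x\mapsto e_{-\delta}\nu, \tag{1}$$
*where $\gamma\in k^\times$, $\mu,\nu\in D^\times$ and $\varepsilon,\delta\in\{\pm1\}$, with $\varepsilon=1$ if $D=k[h]$, satisfy*
$$q=p^{\varepsilon\delta},\qquad a(\gamma h^\varepsilon)=\mu\nu\,e_\delta e_{-\delta}. \tag{2}$$

*Proof.* Let $\varphi$ be an isomorphism. By Lemma 2(ii), both algebras have unit group $D^\times$. If $D=k[h]$, Lemma 3 gives $\varphi(h)=\gamma h$ with $\gamma\in k^\times$. If $D=k[h^{\pm1}]$, then $h$ generates $D^\times/k^\times\cong\mathbb Z$, so $\varphi(h)=\gamma h^{\pm1}$. In both cases $\varphi(D)=D$.

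Now $\varphi(y)\varphi(x)=\varphi(a)\in D\setminus\{0\}$. By Lemma 2(i), there is an integer $\delta$ with $\varphi(y)\in B_\delta$ and $\varphi(x)\in B_{-\delta}$. Hence $\varphi(A_n)\subseteq B_{\delta n}$ for all $n$. Surjectivity forces $\delta=\pm1$ and equality in each inclusion. In particular, $D\varphi(y)=De_\delta$ and $\varphi(x)D=e_{-\delta}D$, which gives (1). Applying $\varphi$ to $hy=qyh$ and $yx=a$ gives (2).

Conversely, let $H,Y,X$ be the three images in (1). By (2),
$$HY=qYH,\qquad XH=qHX,\qquad YX=a(H).$$
Cancelling $X$ in $XYX=Xa(H)=a(qH)X$ gives the remaining relation $XY=a(qH)$. So (1) defines a homomorphism. It restricts to an automorphism of $D$, and it sends the $D$-basis $1,y,x,y^2,x^2,\dots$ of $A$ to a $D$-basis of $B$. It is therefore bijective. ∎

*Proof of Theorem 1.* If $A\cong B$, then (2) says that $p=q^{\pm1}$ and that $b(h)$ or $b(ph)$ is a unit multiple of $a(\gamma h^\varepsilon)$. Take $\beta=\gamma$ or $\beta=\gamma p^{-\varepsilon}$, respectively.

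Conversely, suppose that $p=q^{\pm1}$ and $b=\alpha a(\beta h^\varepsilon)$. Choose $\delta\in\{\pm1\}$ with $q=p^{\varepsilon\delta}$. Put $\gamma=\beta$ if $\delta=1$, and $\gamma=\beta p^\varepsilon$ if $\delta=-1$. Then $a(\gamma h^\varepsilon)$ is a unit multiple of $e_\delta e_{-\delta}$. So (2) holds with $\nu=1$ and a suitable unit $\mu$. ∎

## 5. Automorphism groups

Let $a=\sum a_ih^i$ be a non-unit with highest exponent $N$. Put
$$g=\gcd\{i-j:a_ia_j\ne0\},\qquad C_g=\{\gamma\in k^\times:\gamma^g=1\}.$$
If $a$ is a monomial, then $g=0$ and $C_g=k^\times$. In the Laurent case, call $a$ *symmetric* if $a(\lambda/h)\in D^\times a$ for some $\lambda\in k^\times$. Let $K$ be the group of automorphisms of $A$ that send $h$ to a scalar multiple of $h$.

**Corollary 5.**

*(i) For $\gamma\in C_g$ and $\mu\in D^\times$, the maps*
$$\eta_{\gamma,\mu}:(h,y,x)\mapsto(\gamma h,\ \mu y,\ \gamma^Nx\mu^{-1})$$
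*form a subgroup $G\cong D^\times\rtimes C_g$ of $K$. If $D=k[h]$, then $G\cong k^\times\times C_g$.*

*(ii) If $q\ne-1$, then $K=G$. If $q=-1$, then $K=G\rtimes\langle\Omega\rangle$, where $\Omega$ is the involution $(h,y,x)\mapsto(-h,x,y)$.*

*(iii) If $D=k[h^{\pm1}]$ and $a$ is symmetric, then $K$ has index $2$ in $\operatorname{Aut}A$. In all other cases $\operatorname{Aut}A=K$.*

*Proof.* Apply Theorem 4 with $B=A$. The signs $\varepsilon$ and $\delta$ multiply under composition, and $K$ is the kernel of $\varepsilon$.

(i) For $\varepsilon=\delta=1$, condition (2) reads $a(\gamma h)=\mu\nu a(h)$. Comparing highest exponents shows that $\mu\nu$ is a scalar. The condition then says that $\mu\nu=\gamma^i$ whenever $a_i\neq0$. Equivalently, $\gamma\in C_g$ and $\nu=\gamma^N\mu^{-1}$. So $G$ is the kernel of $(\varepsilon,\delta)$. Its multiplication is $\eta_{\gamma,\mu}\eta_{\gamma',\mu'}=\eta_{\gamma\gamma',\,\mu(h)\mu'(\gamma h)}$.

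(ii) The signs $(\varepsilon,\delta)=(1,-1)$ require $q=q^{-1}$, that is, $q=-1$. In that case $\Omega$ satisfies (2) and has these signs.

(iii) If $\varepsilon=-1$, then $D=k[h^{\pm1}]$ and $a(\gamma/h)$ is a unit multiple of $a(h)$ or $a(qh)$. Either way, $a$ is symmetric. Conversely, if $a(\lambda/h)\in D^\times a$, then (2) can be solved with $\varepsilon=\delta=-1$ and $\gamma=\lambda/q$. ∎

For $D=k[h]$, this is the second theorem of [SV]. For $D=k[h^{\pm1}]$, it is their third theorem, with $G$ and symmetry defined as in Gaddis and Ho [GH, §2].

The version of [SV] dated December 26, 2012 states the Laurent case differently in two substantive respects. It allows only scalar $\mu$, which omits automorphisms such as $\eta_{1,h}$. It also asserts that the extension in (iii) always splits. The next result says when it does.

**Proposition 6.** *Let $D=k[h^{\pm1}]$ and let $a$ be a symmetric non-unit. The sequence*
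$$1\to K\to\operatorname{Aut}A\to\mathbb Z/2\mathbb Z\to1$$
*splits if and only if $q=-1$, or some $f\in D^\times a$ satisfies $f(\lambda/h)=f(h)$ for some $\lambda\in k^\times$.*

*Proof.* We seek an involution $\varphi$ with $\varepsilon=-1$. For any automorphism with this sign, its restriction $\tau:h\mapsto\gamma/h$ to $D$ is an involution. Since $yx=a$ and $A$ is a domain, $\varphi^2=\mathrm{id}$ is equivalent to $\varphi^2(y)=y$.

If $q=-1$, symmetry lets us solve (2) with $\varepsilon=-1$, $\delta=1$ and $\mu=1$. The resulting automorphism fixes $y$, so it is an involution.

If $q\ne-1$, then (2) says that $\delta=-1$ and $\tau(a)=\mu\nu\,\sigma(a)$. Put $f=a/\tau(\mu)$ and $c=\sigma(\tau(\mu))\,\nu$. Then
$$\varphi^2(y)=\tau(\mu)y\nu=yc,\qquad \tau(f)=c\,\sigma(f).$$
So $\varphi$ is an involution exactly when $\tau(f)=\sigma(f)$, that is, when $f(q\gamma/h)=f(h)$. Conversely, suppose that $f=a/w$, with $w\in D^\times$, is invariant under $h\mapsto\lambda/h$. Then $\gamma=\lambda/q$, $\mu=\tau(w)$ and $\nu=\sigma(w)^{-1}$ satisfy (2) and give $c=1$. ∎

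For example, $a=h-1$ is symmetric. A unit multiple of it has exponent set $\{m,m+1\}$, which is never stable under negation. So for $q\ne-1$ the sequence does not split.

## 6. The case where $a$ is a unit

This case is excluded from Theorem 1 and is treated separately in [SV]. Lemmas 2(i) and 3 still apply, and they again give all the isomorphisms.

If $a$ is a unit, then $A=D[x^{\pm1};\sigma]$. By Lemma 2(i), its units are the elements $wx^n$ with $w\in D^\times$ and $n\in\mathbb Z$. The rank of $A^\times/k^\times$ thus exceeds that of $D^\times/k^\times$. By Lemma 2(ii), $A\cong B$ forces $b$ to be a unit too.

Suppose that both are units. An isomorphism $A\to B$ induces an isomorphism of the unit groups modulo scalars. Together with Lemma 3, this shows that it has the form
$$h\mapsto\gamma h^rx^s,\qquad x\mapsto\mu h^mx^n,\qquad \gamma,\mu\in k^\times,\quad rn-sm=\pm1,$$
where $r=1$ and $m=0$ if $D=k[h]$. These formulas respect $xh=qhx$ exactly when $q=p^{rn-sm}$. In that case they define a homomorphism that permutes the basis monomials $h^ix^j$ up to nonzero scalars, and so is an isomorphism. In particular, $A\cong B$ if and only if $p=q^{\pm1}$.
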